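\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\neck}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[Winding order above the critical temperature]{Winding Order and Slow Mixing in the XY Model Above Its Critical Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Ising ferromagnet on any graph of bounded degree, the high temperature phase can be recognized from the spin correlations. If the magnetization vanishes then the Gibbs measure is unique (Lebowitz and Martin-L\"of), and if the susceptibility is bounded then the dynamics has a uniform spectral gap (Bauerschmidt and Dagallier). We show that both statements are false for the XY ferromagnet. Given any compact interval of positive temperatures, we construct a quasi-transitive graph which throughout this interval has no magnetization, exponentially decaying and summable correlations, and more than one Gibbs measure. On finite versions of this graph the susceptibility is bounded, while the relaxation time is exponential in the volume. The additional phases are distinguished by a winding number.
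\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the Ising ferromagnet rests on the fact that its simplest correlation functions control all the others. By a theorem of Lebowitz and Martin-L\"of \cite{LML}, the Gibbs measure is unique as soon as the spontaneous magnetization vanishes. Ding, Song and Sun \cite{DSS} showed that an external field, however it is chosen, cannot increase the influence of the boundary. Using their inequality, Bauerschmidt and Dagallier \cite{BD} proved that a bounded susceptibility gives a log-Sobolev inequality, and hence a spectral gap, uniformly in the volume. None of these arguments depends on the geometry, and they apply to every graph of bounded degree.

It is natural to ask whether the same is true of the XY model, in which the spins are angles and the Hamiltonian is
\[
H(\theta)=-\sum_{xy\in E}\cos(\theta_x-\theta_y).
\]
This model satisfies Ginibre's inequalities \cite{Ginibre}, and there are results pointing in the positive direction. On $\zz^d$, vanishing magnetization implies that there is only one \emph{translation invariant} Gibbs measure \cite{BFL}; see also \cite{MMP}. On general graphs, a uniform log-Sobolev inequality holds under a spectral condition on the couplings \cite{BB}, which does not in general reach the critical temperature. To our knowledge it has remained open whether the three Ising theorems extend to the XY model. We prove that none of them does.

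The obstruction is topological. Along a cycle on which neighboring spins are close, an XY configuration has a winding number. Cosco and Shapira \cite{CS} showed that this number is metastable in a periodic chain whose coupling grows with its length, and Caputo, Ott and Shapira \cite{COS} used it to bound the spectral gap of that chain as the temperature tends to zero. At zero temperature there are also non-constant ground states on $\zz^2$ \cite{GdM}. We too will use the winding number to produce a bottleneck, but we need it to survive at a fixed temperature, over distances at which the direction of the spins is forgotten.

To see why this may be possible, consider a cylinder of circumference $n$ and length $Ln$, with couplings of strength $J$. The angle between its two ends has variance of order $L/J$, so the ends decorrelate once $L$ is a large multiple of $J$. Giving the whole cylinder winding number $1$ costs an energy of order $JL\approx J^2$, which does not depend on $n$. On the other hand, the winding numbers at the two ends can differ only if there is an unpaired vortex between them, and following Kosterlitz and Thouless \cite{KT} we expect this to cost about $J\log n$. Now replace every edge of a cubic expander by such a cylinder. To unwind a region one pays $J\log n$ per boundary edge and gains $J^2$ per inner edge. When $\log n\gg J$, the wound state should therefore be stable, although the spins are disordered.

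The difficulty is that $\log n\gg J$ also means that each cylinder contains a large number of thermal vortices, so an energy estimate alone will not do. For uniform couplings, such vortices are controlled by the multiscale expansion of Fr\"ohlich and Spencer \cite{FS}. We are free to choose the graph, and we give it a hierarchical structure. An inequality of Regev and Stephens-Davidowitz \cite{RSD} then compares its vortices with a hierarchical Coulomb gas, similar in spirit to that of \cite{BGN}, which can be handled by a short recursion. With $j$ levels the cost of winding is $O(j^2)$, whereas the cost of an unpaired vortex is exponential in $j$.

\section{Model and notation}

Let $\TT=\rr/2\pi\zz$. The XY model on a finite graph $G=(V,E)$ at inverse temperature $\beta$ is the probability measure on $\TT^V$ given by
\[
\dd\mu(\theta)=\frac1Z\exp\Big(\beta\sum_{xy\in E}\cos(\theta_x-\theta_y)\Big)\dd\theta .
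\]
All graphs in our theorems are simple and connected, and all couplings are equal to $1$. We write $S_x=(\cos\theta_x,\sin\theta_x)$, and define the susceptibility of a measure by
\[
\chi(\mu)=\sup_x\sum_y\mu\big(\cos(\theta_x-\theta_y)\big).
\]

On an infinite, locally finite graph, a \emph{Gibbs measure} is a probability measure $\nu$ such that $\nu(\gamma_\Lambda f)=\nu(f)$ for every finite set $\Lambda$ and every continuous local function $f$. Here $\gamma_\Lambda$ resamples the spins in $\Lambda$ according to $e^{-\beta H}$, keeping the others fixed. By Ginibre's inequality the measures with boundary condition $\theta=0$ converge to a Gibbs measure $\mu^+$, and $\mu^+(\cos\theta_x)$ is the spontaneous magnetization. A group of automorphisms is \emph{quasi-transitive} if it has finitely many orbits of vertices, and a graph is quasi-transitive if it admits such a group.

Throughout the paper we fix two arbitrary numbers $0<\beta_0<\beta_1<\infty$. The positive constants $c,C$ may depend on them, but not on the volume or on $\beta\in[\beta_0,\beta_1]$.

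Our first result concerns equilibrium. It shows that uniqueness can fail at temperatures that exceed the critical one by an arbitrarily large factor, and that it can fail even among invariant measures, in contrast with \cite{BFL}.

\begin{thm}\label{thm:static}
There is an infinite, locally finite, quasi-transitive graph $\Gamma$ such that for all $\beta\in[\beta_0,\beta_1]$:
\begin{enumerate}[label=(\roman*)]
\item $\chi(\mu^+)\le C$, and for all vertices $x,y$,
\[
\mu^+(\cos\theta_x)=0,\qquad \mu^+\big(\cos(\theta_x-\theta_y)\big)\le Ce^{-c\dist(x,y)}.
\]
\item There is a Gibbs measure $\nu$ that is not invariant under $\theta\mapsto-\theta$. In particular the Gibbs measure is not unique. Moreover, $\nu$ is invariant under a quasi-transitive group of automorphisms.
\end{enumerate}
\end{thm}

For the Ising model, the inequality of \cite{DSS} bounds the influence of the boundary on a spin, in any external field, by twice the magnetization in zero field with plus boundary condition. Together with (i), the next statement excludes such a bound for the XY model, even up to a constant.

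\begin{corollary}\label{cor:field}
For $\Gamma$ and $\beta$ as above, there is a finitely supported field $h:V(\Gamma)\to\rr^2$ such that the model with weight $\exp(-\beta H+\sum_xh_x\cdot S_x)$ has two Gibbs measures under which some spin $S_x$ has different expectations.
\end{corollary}

We then turn to the dynamics. The Langevin dynamics and the heat bath dynamics on a finite graph have the Dirichlet forms
\[
\mathcal E(f)=\sum_x\mu\big((\partial_{\theta_x}f)^2\big)
\qquad\text{and}\qquad
\mathcal E(f)=\sum_x\mu\big((f-\gamma_{\{x\}}f)^2\big),
\]
and the spectral gap of each is $\inf_f\mathcal E(f)/\Var_\mu(f)$.

\begin{thm}\label{thm:dynamic}
There is a sequence of finite graphs $(V,E)$, with $|V|\to\infty$ and degrees at most $C$, such that for all $\beta\in[\beta_0,\beta_1]$:
\begin{enumerate}[label=(\roman*)]
\item $\chi(\mu)\le C$, and $\mu(\cos(\theta_x-\theta_y))\le Ce^{-c\dist(x,y)}$ for all $x,y\in V$.
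\item The spectral gaps of the Langevin and heat bath dynamics are at most $Ce^{-c|V|}$.
\end{enumerate}
\end{thm}

Thus, for the XY model, neither the spectral gap nor the log-Sobolev constant can be bounded below in terms of the temperature, the degree and the susceptibility.

The graphs are constructed in Section \ref{sec:graphs}. Part (i) of both theorems is proved in Section \ref{sec:decay}, and the remaining statements in Section \ref{sec:neck}.

\section{Construction of the graphs}\label{sec:graphs}

We first build a graph with conductances, and then replace each of its edges by a network of unit couplings. With $I_0,I_1$ the modified Bessel functions, let
\[
\kappa=\kappa(\beta)=\frac{\beta I_1(2\beta)}{2I_0(2\beta)},
\]
which is positive and continuous in $\beta$. Fix an integer $s$ such that
\begin{equation}\label{eq:s}
\kappa s\ge8\qquad\text{for all }\beta\in[\beta_0,\beta_1].
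\end{equation}
Two more integers $j,m\ge1$ will be chosen, in this order, in Proposition \ref{prop:neck}. Set
\[
b_i=30\,(3/2)^i,\qquad K_i=\lceil e^{b_{i-1}/10}\rceil,\qquad \ell_0=1,\qquad \ell_i=K_i\ell_{i-1},
\]
and
\begin{equation}\label{eq:parameters}
n=\ell_j,\qquad J=4s(j+1),\qquad L=\lceil13\beta_1J\rceil,\qquad t=\sqrt{b_j}.
\end{equation}
Note that $n\ge\max(21,t)$. Also, $J$ and $L$ grow linearly in $j$, while $t$ grows exponentially.

\begin{definition}\label{def:square}
The \emph{square} is the grid $\{0,\dots,n\}^2$. For $0\le i\le j$ we tile it by $(n/\ell_i)^2$ subsquares of side $\ell_i$, called the \emph{cells of level $i$}. A cell of level $i\ge1$ contains $K_i^2$ cells of level $i-1$, its \emph{children}. Writing $\ell(R)$ for the side length of a cell $R$, we give an edge $e$ of the square the conductance
\[
2s\sum_R\ell(R)\,\One_{e\subset\partial R},
\]
where the sum runs over the cells of all levels.
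\end{definition}

Each level contributes $(n/\ell_i)^2\cdot2\ell_i\cdot2s\ell_i=4sn^2$ to the total conductance of the horizontal edges, and likewise for the vertical ones. Hence
\begin{equation}\label{eq:total}
\text{the conductances of the edges in either direction sum to }Jn^2.
\end{equation}

\begin{definition}\label{def:skeleton}
Let $B$ be a connected cubic graph, whose vertices we call \emph{nodes}. Subdivide each edge of $B$ into a path of $Ln$ edges. The \emph{skeleton} is the Cartesian product of the subdivided graph with the oriented cycle $\zz/n\zz$. The copies of this cycle are called \emph{rings}, and the cylinder lying over an edge of $B$ is called a \emph{tube}. We cover each tube by $L$ consecutive copies of the square, each with its top and bottom sides identified. The conductance $c_e$ of an edge of the skeleton is the sum of the conductances of all edges of squares that are mapped to it.
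\end{definition}

The $c_e$ are positive integers, bounded independently of $B$. On the ring of a node we have $c_e\ge2sn$, so that
\begin{equation}\label{eq:ring}
\kappa c_e\ge16n\qquad\text{for every edge $e$ in the ring of a node.}
\end{equation}

\begin{definition}\label{def:gamma}
The graph $\Gamma(B)$ is obtained from the skeleton by replacing each edge $e=xy$ by a \emph{chain}: vertices $x=z_0,z_1,\dots,z_m=y$, with $z_{i-1}$ joined to $z_i$ by $mc_e$ internally disjoint paths of length two. The words tube and ring also refer to the corresponding parts of $\Gamma(B)$.
\end{definition}

The degrees of $\Gamma(B)$ and the size of a tube are bounded independently of $B$. A tube is symmetric under the exchange of its ends, so the automorphisms of $B$ act on $\Gamma(B)$, preserving the orientation of the rings.

The graph of Theorem \ref{thm:static} will be $\Gamma=\Gamma(T_3)$, where $T_3$ is the cubic tree. The group $\operatorname{Aut}(T_3)$ acts on it quasi-transitively. The graphs of Theorem \ref{thm:dynamic} will be $\Gamma(B_N)$. Here $B_N$ is a cubic graph on $N$ nodes, defined for infinitely many $N$, whose girth tends to infinity and which satisfies, for a fixed $\delta>0$,
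\begin{equation}\label{eq:expander}
\text{at least $\delta|U|$ edges leave every set $U$ of at most $N/2$ nodes.}
\end{equation}
The cubic Ramanujan graphs of \cite{Morgenstern} have these properties.

Chains are useful because they produce the Villain interaction, just as finely subdivided edges do in \cite{NW,AHPS}. The following lemma is proved in Appendix \ref{sec:appendix}.

\begin{lem}\label{lem:chain}
Consider the XY model on the chain replacing an edge $e=xy$, with $c_e$ fixed. As $m\to\infty$, the density of $\theta_y-\theta_x$ converges to
\[
\varphi\mapsto\sqrt{\frac{\kappa c_e}{2\pi}}\sum_{k\in\zz}e^{-\kappa c_e(\varphi+2\pi k)^2/2},
\]
uniformly in $\varphi\in\TT$ and $\beta\in[\beta_0,\beta_1]$.
\end{lem}

\section{Upper bound on the correlations}\label{sec:decay}

In this section $j$ and $m$ are arbitrary. We use two classical facts about the XY model on a finite graph. By Ginibre's inequality \cite{Ginibre}, the expectations of $\cos(\theta_x-\theta_y)$ and $\cos\theta_x$ are non-negative, and they can only increase when vertices are identified; this remains true when some spins are fixed to $0$. By the bound of McBryan and Spencer \cite{MS}, when no spins are fixed, every $a:V\to\rr$ and $k\in\zz$ satisfy
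\begin{equation}\label{eq:MS}
\big|\mu(e^{ik(\theta_x-\theta_y)})\big|\le\exp\Big(-|k|\,|a_x-a_y|+\beta\sum_{uv\in E}\big(\cosh(a_u-a_v)-1\big)\Big).
\end{equation}

\begin{lem}\label{lem:tube}
Take one tube of $\Gamma(B)$ and contract each of its two end rings to a vertex. Let $W(\varphi)$ be its partition function when these two vertices have the angles $0$ and $\varphi$. Then $\min W\ge\frac9{10}\max W$ for all $\beta\le\beta_1$.
\end{lem}

\begin{proof}
Let $a$ be constant on each ring and increase linearly from $0$ to $5$ along the tube. The chain replacing a longitudinal edge $e$ has $2m^2c_e$ edges, and $a$ changes by $5/(2mLn)\le1$ across each of them. Using $\cosh x-1\le x^2$ for $|x|\le1$, together with \eqref{eq:total} and \eqref{eq:parameters},
\[
\beta\sum_{uv}\big(\cosh(a_u-a_v)-1\big)\le\beta\cdot2m^2\cdot LJn^2\cdot\frac{25}{4m^2L^2n^2}=\frac{25\beta J}{2L}\le1 .
\]
Up to normalization, $W$ is the density of the angle between the two ends. If we normalize it to have mean $1$, then by \eqref{eq:MS} its $k$-th Fourier coefficient has modulus at most $e^{1-5|k|}$. Therefore $|W-1|\le2e^{-4}/(1-e^{-5})<0.04$.
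\end{proof}

\begin{proposition}\label{prop:decay}
Let $\beta\le\beta_1$. Let $\mu$ be the XY model either on $\Gamma(B_N)$, or on the part of $\Gamma(T_3)$ lying over a ball, with all spins in the rings of its leaves fixed to $0$. Let $x$ and $y$ belong to the tubes over the edges $f$ and $f'$. Denote by $r$ the distance between $f$ and $f'$ in the cubic graph, and by $r'$ the distance from $f$ to the leaves, with $r'=\infty$ in the first case. Then
\[
\mu\big(\cos(\theta_x-\theta_y)\big)\le2\cdot5^{-\min(r,r')},\qquad\mu(\cos\theta_x)\le2\cdot5^{-r'}.
\]
\end{proposition}

\begin{proof}
We may assume that $\rho=\min(r,r')\ge1$. By Ginibre's inequality we may contract the ring of every node to a vertex. Integrate out the inner spins of all tubes except those over $f$ and $f'$, so that every other edge $uv$ of the cubic graph carries the weight $W(\theta_u-\theta_v)$. Given the spins, declare these edges open independently, with probabilities
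\[
1-\frac{\min W}{W(\theta_u-\theta_v)}\le\frac1{10}.
\]
In the joint law an open edge has the weight $W(\theta_u-\theta_v)-\min W$, and a closed edge has the constant weight $\min W$.

Condition on the set of open edges, and suppose that no open path joins $f$ to $f'$ or to a leaf. The conditional law is then invariant under a common rotation of the spins in the tube over $f$ and at the nodes joined to it by open paths. This rotation moves $\theta_x$ and not $\theta_y$, so the conditional expectation of $\cos(\theta_x-\theta_y)$ is zero.

In the remaining case, an open self-avoiding path of length $\rho$ starts at an endpoint of $f$. There are at most $2\cdot2^\rho$ candidates, and each is open with probability at most $10^{-\rho}$. This gives the first bound. The second follows in the same way, with only the tube over $f$ left unintegrated.
\end{proof}

\noindent\textbf{Conclusion of the proof of part (i) of Theorems \ref{thm:static} and \ref{thm:dynamic}.}
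In the case of the tree, let the radius of the ball tend to infinity, which gives $\mu^+(\cos\theta_x)=0$. In both cases the two-point function is at most $2\cdot5^{-r}$. Since tubes have bounded size, this is exponential decay in $\dist(x,y)$. At most $5\cdot2^r$ edges of a cubic graph are at distance $r$ from $f$, so the susceptibility is at most $C\sum_r(2/5)^r$. \qed

\section{The bottleneck}\label{sec:neck}

\subsection{Proof of non-uniqueness and of slow mixing}

We begin by defining a smooth indicator of the event that a ring winds once. Let $\psi:\TT\to\rr$ be smooth and odd, with $\psi(x)=x$ on $[-1,1]$. Let $\zeta:\rr\to[0,1]$ be smooth and supported in $(\frac12,\frac32)$, with $\zeta(1)=1$. For a node $v$ set
\[
g_v(\theta)=\zeta\Big(\frac1{2\pi}\sum_{k\in\zz/n\zz}\psi\big(\theta_{(v,k+1)}-\theta_{(v,k)}\big)\Big).
\]
Since $\psi$ is odd,
\begin{equation}\label{eq:odd}
g_v(\theta)+g_v(-\theta)\le1 .
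\end{equation}
On $\Gamma(B_N)$, our order parameter and our bottleneck are
\[
\Phi=\frac1N\sum_vg_v,\qquad\neck=\Big\{\frac23\le\Phi\le\frac56\Big\}.
\]
Changing one spin changes $\Phi$ by at most $1/N$. The main estimate is the following, and its proof is given in Section \ref{sec:proofneck}.

\begin{proposition}\label{prop:neck}
One can choose $j$ and $m$ such that, for all $N$ and all $\beta\in[\beta_0,\beta_1]$, the XY model on $\Gamma(B_N)$ satisfies
\[
\mu(\neck)\le4e^{-N}\mu(\Phi>5/6).
\]
\end{proposition}

\noindent\textbf{Conclusion of the proof of Theorem \ref{thm:dynamic}.}
Let $F=\eta(\Phi)$, where $\eta:\rr\to[0,1]$ is smooth, equal to $0$ on $(-\infty,0.7]$ and equal to $1$ on $[0.8,\infty)$. The measure $\mu$ is invariant under $\theta\mapsto-\theta$, so \eqref{eq:odd} gives $\mu(\Phi\le\frac12)\ge\frac12$. Hence
\[
\Var_\mu(F)\ge\mu(F=0)\,\mu(F=1)\ge\tfrac12\,\mu(\Phi>5/6).
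\]
If $N\ge30$ and $\theta\notin\neck$, then no change of a single spin affects $F$. Moreover, $F$ and its partial derivatives are bounded by $C$. Both Dirichlet forms therefore satisfy $\mathcal E(F)\le C|V|\mu(\neck)$. By Proposition \ref{prop:neck} both gaps are at most $C|V|e^{-N}$, and the theorem follows since $|V|\le CN$. \qed

\medskip
\noindent\textbf{Conclusion of the proof of Theorem \ref{thm:static}.}
Let $\mathcal A=\{\Phi>\frac34\}$, and sample $\theta$ on $\Gamma(B_N)$ from $\mu(\cdot\,|\,\mathcal A)$. Independently, choose a uniform covering map $T_3\to B_N$: a node $o$ is sent to a uniform node, and the map is extended outwards by uniform bijections. Its law does not depend on the choice of $o$, and is invariant under $\operatorname{Aut}(T_3)$. It induces a covering map $p:\Gamma\to\Gamma(B_N)$. Let $\nu$ be a subsequential weak limit of the laws of $\theta\circ p$. Then $\nu$ is invariant under $\operatorname{Aut}(T_3)$, and
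\[
\nu(g_o)=\lim\mu(\Phi\,|\,\mathcal A)\ge\tfrac34 .
\]
By \eqref{eq:odd}, the image $\bar\nu$ of $\nu$ under $\theta\mapsto-\theta$ satisfies $\bar\nu(g_o)\le\frac14$. Thus $\bar\nu\neq\nu$.

It remains to check that $\nu$, and hence $\bar\nu$, is a Gibbs measure. Fix a finite set $\Lambda$ and a continuous local function $f$. The girth of $B_N$ tends to infinity, so for large $N$ every $p$ is injective on a neighborhood of $\Lambda$ and of the support of $f$. We may then regard $f$ and $\gamma_\Lambda f$ as functions on $\Gamma(B_N)$. If $N>12|\Lambda|$, then $\gamma_\Lambda\One_{\mathcal A}=\One_{\mathcal A}$ outside $\neck$. Since $\gamma_\Lambda$ is an orthogonal projection in $L^2(\mu)$,
\[
\big|\mu\big((f-\gamma_\Lambda f)\One_{\mathcal A}\big)\big|
=\big|\mu\big(f\,(\One_{\mathcal A}-\gamma_\Lambda\One_{\mathcal A})\big)\big|
\le\|f\|_\infty\,\mu(\neck)\le4e^{-N}\|f\|_\infty\,\mu(\mathcal A).
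\]
Divide by $\mu(\mathcal A)$, average over $p$, and let $N\to\infty$. As $\gamma_\Lambda f$ is continuous and local, we obtain $\nu(f)=\nu(\gamma_\Lambda f)$. \qed

\begin{proof}[Proof of Corollary \ref{cor:field}]
The spins $(S_x)$ in the ring of $o$ have different laws under $\nu$ and $\bar\nu$, so their logarithmic Laplace transforms differ. Both transforms vanish at the origin, hence their gradients differ at some point $h$. These gradients are the expectations of the spins under the tilts of $\nu$ and $\bar\nu$ by $\exp(\sum_xh_x\cdot S_x)$. Both tilts are Gibbs measures for the field $h$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:neck}}\label{sec:proofneck}

We will work with the Villain model on the skeleton over $B_N$. A \emph{one-form} is a real function $Y$ on oriented edges with $Y_{yx}=-Y_{xy}$, and its \emph{circulation} around a cycle is its sum along that cycle. The Villain model, denoted $\pp$, is the law of a pair $(\theta,Y)$ with $Y_{xy}\equiv\theta_y-\theta_x$ modulo $2\pi$ and with weight
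\[
\exp\big(-\tfrac12\|Y\|^2\big),\qquad\|Y\|^2=\kappa\sum_ec_eY_e^2 .
\]
The marginal law of $Y$ has this weight with respect to Haar measure on the group $\mathcal Y$ of one-forms all of whose circulations lie in $2\pi\zz$. Note that $\Phi$ is a function of $Y$.

The skeleton has at most $3Ln^2N$ edges, and the limit in Lemma \ref{lem:chain} is bounded away from zero. Given $j$, we can thus choose $m$ so that, for every edge and every $\beta\in[\beta_0,\beta_1]$, the logarithm of the density in that lemma is within $1/(6Ln^2)$ of its limit. Integrating out the inner vertices of the chains, we find that every event $\mathcal A$ depending only on the spins of the skeleton satisfies
\begin{equation}\label{eq:compare}
e^{-N}\pp(\mathcal A)\le\mu(\mathcal A)\le e^N\pp(\mathcal A).
\end{equation}

We will use Gaussian domination in the following form. If $X$ has weight $e^{-\|X\|^2/2}$ on a closed subgroup of a Euclidean space, and $u$ is a linear functional of norm $\|u\|_*$, then
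\begin{equation}\label{eq:domination}
\ee\,e^{u(X)}\le e^{\|u\|_*^2/2}.
\end{equation}
Indeed, after completing the square, this says that the Gaussian mass of a coset is at most that of the subgroup, which follows from Poisson summation.

Let $2\pi w_v$ be the circulation of $Y$ around the ring of the node $v$, and call $v$ \emph{rough} if $|Y_e|>1$ for some edge $e$ of this ring. By construction,
\begin{equation}\label{eq:smooth}
g_v=\One_{w_v=1}\qquad\text{whenever $v$ is not rough.}
\end{equation}
The \emph{charge} of a square is the circulation of $Y$ around its boundary, divided by $2\pi$. The top and bottom sides cancel, so the charges of the $L$ squares in the tube over $uv$ add up to $\pm(w_u-w_v)$. The next lemma shows that charged squares are rare. Its proof is postponed to Section \ref{sec:proofcharge}.

\begin{lem}\label{lem:charge}
Let $Q_1,\dots,Q_k$ be the charges of $k$ distinct squares. Then
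\[
\pp(Q_1\ne0,\dots,Q_k\ne0)\le(4e^{-t})^k .
\]
\end{lem}

\noindent\textbf{The probability of the bottleneck.}
If $k$ given nodes are rough, then there is an edge $e_i$ in each of their rings, with an orientation, such that $\sum_iY_{e_i}\ge k$. For a given choice of oriented edges, this has probability at most $e^{-8nk}$ by \eqref{eq:ring} and \eqref{eq:domination}. Since $2ne^{-8n}\le e^{-n}\le e^{-t}$,
\[
\pp(\text{at least $N/12$ nodes are rough})\le2^Ne^{-tN/12}.
\]
Suppose now that $\neck$ occurs and that fewer than $N/12$ nodes are rough. By \eqref{eq:smooth}, the set $\{v:w_v\ne1\}$ contains between $N/12$ and $5N/12$ nodes. By \eqref{eq:expander}, at least $\delta N/12$ edges $uv$ then have $w_u\ne w_v$, and the tube over each of them contains a charged square. Take $j$ large enough that $4Le^{-t}\le1$. A union bound over the edges and over one square in each of their tubes, together with Lemma \ref{lem:charge}, gives
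\begin{equation}\label{eq:upper}
\pp(\neck)\le2^Ne^{-tN/12}+2^{3N/2}\big(4Le^{-t}\big)^{\delta N/12}.
\end{equation}

\medskip
\noindent\textbf{The probability of the wound phase.}
Call a node $v$ \emph{calm} if $w_v=0$ and $|Y_e|\le\frac12$ on its ring. By \eqref{eq:ring} and \eqref{eq:domination}, a node fails to be calm with probability at most
\[
2e^{-32\pi^2}+2ne^{-2n}\le\tfrac1{12}.
\]
By Markov's inequality, the set $\mathcal G\subset\mathcal Y$ on which more than $5N/6$ nodes are calm has probability at least $\frac12$.

Let $\omega$ be the one-form equal to $2\pi/n$ on every positively oriented edge of every ring, and to $0$ on the longitudinal edges. It belongs to $\mathcal Y$. There are $3LN/2$ squares, so \eqref{eq:total} gives $\frac12\|\omega\|^2=3\pi^2\kappa LJN$. Since $2\pi/n<\frac12$, adding $\omega$ turns a calm node into one that is not rough and has $w_v=1$. Thus $\Phi>\frac56$ on $\mathcal G+\omega$. Using the invariance of Haar measure and the symmetry $\mathcal G=-\mathcal G$,
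\begin{equation}\label{eq:lower}
\pp(\Phi>5/6)\ge\pp(\mathcal G+\omega)
=e^{-\|\omega\|^2/2}\,\ee\big[\One_{\mathcal G}\cosh\langle\omega,Y\rangle\big]
\ge\tfrac12e^{-3\pi^2\kappa LJN}.
\end{equation}

Combining \eqref{eq:compare}, \eqref{eq:upper} and \eqref{eq:lower},
\[
\frac{\mu(\neck)}{\mu(\Phi>5/6)}\le2e^{(2+3\pi^2\kappa LJ)N}\Big(2^Ne^{-tN/12}+2^{3N/2}\big(4Le^{-t}\big)^{\delta N/12}\Big).
\]
Uniformly in $\beta\in[\beta_0,\beta_1]$ we have $\kappa LJ=O(j^2)$, whereas $t=\sqrt{30}\,(3/2)^{j/2}$. We can therefore fix $j$ so that the right hand side is at most $4e^{-N}$ for all $N$, and then fix $m$ so that \eqref{eq:compare} holds. \qed

\subsection{Proof of Lemma \ref{lem:charge}}\label{sec:proofcharge}

For a positive definite quadratic form $A$ on $\rr^d$, write $\pp_A$ and $\ee_A$ for the law on $\zz^d$ with weight $e^{-A(q)/2}$ and its expectation. The following lemma is a version of the monotonicity discovered in \cite{RSD} and applied to integer-valued fields in \cite{AHPS}. We derive it in Appendix \ref{sec:appendix}.

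\begin{lem}\label{lem:monotone}
Let $A$ and $A'$ be positive definite forms on $\rr^d$ and $\rr^{d'}$, and let $P:\zz^d\to\zz^{d'}$ be a linear map with $A'(Pq)\le A(q)$ for all $q$. Then for every linear functional $u$ on $\rr^{d'}$,
\[
\ee_A\,e^{u(Pq)}\le\ee_{A'}\,e^{u(q')}.
\]
\end{lem}

We will use it to compare the vortices in each square with a hierarchical gas. Consider a single square and a one-form $Y$ on it. For a cell $R$, let $2\pi q(R)$ be the counterclockwise circulation of $Y$ around $\partial R$, and let
\[
U(R)=\ell(R)\sum_{e\subset\partial R}Y_e^2 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
U(R)\ge\pi^2q(R)^2 .
\end{equation}
The charges of all cells are determined by the vector $q$ of the charges of the unit faces. For a cell of level $0$ set $D_R(q)=\pi^2q(R)^2$. For a cell of higher level set
\[
D_R(q)=\min\Big\{U(R)+\sum_{R'\text{ child of }R}U(R')\Big\},
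\]
where the minimum is over all one-forms whose circulation around each child $R'$ is $2\pi q(R')$. This is a non-negative quadratic form in the charges of the children alone. The \emph{hierarchical form} is
\[
A_j(q)=8\sum_RD_R(q).
\]
It is positive definite because of the cells of level $0$. Each cell is used at most once as a parent (or at level $0$) and at most once as a child. By \eqref{eq:s}, every one-form with face charges $q$ therefore satisfies
\begin{equation}\label{eq:hier}
A_j(q)\le16\sum_RU(R)\le\kappa\cdot2s\sum_RU(R).
\end{equation}
By Definition \ref{def:square}, the right hand side is exactly the contribution of the square to $\|Y\|^2$.

The logarithmic energy of a vortex enters through the next lemma.

\begin{lem}\label{lem:log}
Let $R$ be a cell of level $i\ge1$, and let $q$ be integer valued. If exactly one child of $R$ has non-zero charge, then $D_R(q)\ge\frac{\pi^2}2\log K_i$.
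\end{lem}

\begin{proof}
Write $K=K_i$, and view the children of $R$ as a $K\times K$ array. Let $Y$ be admissible in the definition of $D_R$. For a side $\sigma$ of a child, let $Y(\sigma)$ be the sum of $Y$ along $\sigma$, so that $Y(\sigma)^2\le\ell_{i-1}\sum_{e\subset\sigma}Y_e^2$.

For $0\le r<K$, let $R_r$ be the union of the children within $\ell^\infty$ distance $r$ of the charged one. It is a rectangle whose boundary consists of at most $4(2r+1)$ sides, and the circulation around it is at least $2\pi$ in absolute value. Hence
\[
\sum_{\sigma\subset\partial R_r}Y(\sigma)^2\ge\frac{\pi^2}{2r+1}.
\]
A side that is not on $\partial R$ belongs to at most one of these boundaries, and a side on $\partial R$ belongs to at most $K$ of them. Since $K\ell_{i-1}=\ell_i$, summing over $r$ gives
\[
\sum_{R'}U(R')+U(R)\ge\sum_{r=0}^{K-1}\frac{\pi^2}{2r+1}\ge\frac{\pi^2}2\log K .\qedhere
\]
\end{proof}

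\begin{lem}\label{lem:recursion}
Let $Q$ be the total charge of the square. Then $\pp_{A_j}(Q\ne0)\le e^{-b_j}$ and $\ee_{A_j}e^{\pm tQ}\le2$.
\end{lem}

\begin{proof}
Fix a cell of level $i$. Let $Z_i(k)$ be the sum of $\exp(-4\sum_RD_R(q))$ over all integer face charges in this cell with total $k$, where $R$ runs over the cell and all its descendants. Put
\[
y_i=\frac1{Z_i(0)}\sum_{k\ne0}Z_i(k).
\]
We show by induction that $y_i\le e^{-b_i}$. At level $0$ we have $y_0=\sum_{k\ne0}e^{-4\pi^2k^2}\le e^{-30}$.

Let $R$ have level $i\ge1$, and write $K=K_i$, $y=y_{i-1}$ and $b=b_{i-1}$. Since $D_R$ depends only on the charges of the children,
\[
Z_i(k)=\sum_{k_1+\dots+k_{K^2}=k}e^{-4D_R(k_1,\dots,k_{K^2})}\prod_{l=1}^{K^2}Z_{i-1}(k_l).
\]
In particular $Z_i(0)\ge Z_{i-1}(0)^{K^2}$. When $k\ne0$, at least one child is charged. If there is exactly one we apply Lemma \ref{lem:log}, and otherwise we use $D_R\ge0$. This gives
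\[
y_i\le K^{2-2\pi^2}y+\big((1+y)^{K^2}-1-K^2y\big).
\]
Recall that $e^{b/10}\le K\le2e^{b/10}$, and that $y\le e^{-b}$ by induction. The first term is thus at most $e^{-8b/5}$. Since $K^2y\le1$, the second is at most $(K^2y)^2\le16e^{-8b/5}$. As $e^{b/10}\ge e^3>17$, we conclude that $y_i\le17e^{-8b/5}\le e^{-3b/2}=e^{-b_i}$. This proves the first claim.

For the second, \eqref{eq:CS} applied to the whole square gives $A_j(q)\ge8\pi^2Q^2$. Hence $\ee_{A_j}e^{\pm2tQ}\le e^{t^2/(4\pi^2)}$ by \eqref{eq:domination}. By the Cauchy--Schwarz inequality and $t^2=b_j$,
\[
\ee_{A_j}e^{\pm tQ}\le1+\pp_{A_j}(Q\ne0)^{1/2}\big(\ee_{A_j}e^{\pm2tQ}\big)^{1/2}\le1+e^{-b_j/2+b_j/(8\pi^2)}\le2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:charge}]
Fix a basis of the integer cycle space of the skeleton, and let $2\pi\xi\in2\pi\zz^d$ be the vector of circulations of $Y$ around its elements. The one-forms with a given $\xi$ make up a translate of the space of gradients. Integrating over this space shows that $\xi$ has the law $\pp_A$, where $A(\xi)$ is the minimum of $\|Y\|^2$ over the translate.

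Let $P\xi$ be the list of the face charges of all the squares, which is an integer linear function of $\xi$. Let $A'$ be the direct sum of one copy of $A_j$ for each square. The conductances of the squares add up to those of the skeleton, so summing \eqref{eq:hier} over the squares gives $A'(P\xi)\le A(\xi)$. Under $\pp_{A'}$ the squares are independent. Lemmas \ref{lem:monotone} and \ref{lem:recursion} now give, for any signs $\varepsilon_1,\dots,\varepsilon_k$,
\[
\pp(\varepsilon_iQ_i\ge1\text{ for all }i)\le e^{-tk}\,\ee\exp\Big(t\sum_i\varepsilon_iQ_i\Big)\le(2e^{-t})^k .
\]
Summing over the $2^k$ choices of signs completes the proof.
\end{proof}

\section{Concluding remarks and further questions}

We have seen that an XY ferromagnet can be ordered in a way that its two-point function does not detect. In the phase $\nu$ the spins have no preferred direction (by the comparison with $\mu^+$ in \cite{MMP}), but the rings have a preferred sense of rotation. The threshold for magnetization is therefore not, in general, the threshold for uniqueness or for fast relaxation.

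Our graphs are non-amenable, and this is used in an essential way. The wound phase has an excess free energy proportional to the volume, and it is protected only because the boundary of a region is comparable to its volume. The theorems therefore say nothing against uniqueness or a uniform spectral gap in the subcritical phase on $\zz^d$. They do show that a proof of either property must use something about the geometry.

The graph $\Gamma$ has many orbits, and we do not know whether the same phenomenon can occur on a vertex-transitive graph. It would also be interesting to treat tubes with uniform couplings. There we expect an analogue of Lemma \ref{lem:charge}, with $t$ of order $\log n$, at low enough temperature.

Finally, one may ask the same questions for spins with three or more components. The sphere is then simply connected, and the energy on a finite connected graph has no local minima other than the constant configurations \cite{MTG}. It is thus conceivable that bounded susceptibility does imply a spectral gap for these models, in which case the XY model would be the only exception.

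\appendix

\section{Proofs of Lemmas \ref{lem:chain} and \ref{lem:monotone}}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Integrate out the middle vertices of the paths of length two. The increments $\varphi_i=\theta_{z_i}-\theta_{z_{i-1}}\in[-\pi,\pi]$ are then independent, with density proportional to $I_0(2\beta\cos(\varphi/2))^{mc_e}$. The function $\log I_0(2\beta\cos(\varphi/2))$ is even, has its only maximum at $0$, and has second derivative $-\kappa$ there. By Laplace's method, uniformly in $\beta\in[\beta_0,\beta_1]$,
\[
\ee\varphi_1^2=\frac{1+o(1)}{\kappa c_em},\qquad\ee\varphi_1^4=O(m^{-2}).
\]
Hence, for each $k$, the Fourier coefficient $(\ee\cos k\varphi_1)^m$ of the law of $\theta_y-\theta_x$ converges to $e^{-k^2/(2\kappa c_e)}$, uniformly in $\beta$. These are the Fourier coefficients of the claimed limit.

To dominate the Fourier series, apply \eqref{eq:MS} with $a$ increasing linearly from $0$ to $1$ along the chain. There are $2m^2c_e$ edges and $a$ changes by $1/(2m)$ across each, so the $k$-th coefficient has modulus at most $e^{-|k|+\beta_1c_e/2}$. The densities therefore converge uniformly.
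\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:monotone}]
Regev and Stephens-Davidowitz \cite{RSD} proved that the covariance matrix of a discrete Gaussian on any translate of a lattice dominates that of the discrete Gaussian on the lattice itself. After completing the square, this says that tilting a law $\pp_M$ by $e^{u}$, with $u$ linear, can only increase its covariance matrix. As $\pp_M$ is centered, the tilted expectation $\ee^u_M$ satisfies $\ee_M^uM'\ge\ee_MM'$ for every non-negative form $M'$. Consequently, for $\lambda\ge0$,
\[
\frac{\dd}{\dd\lambda}\log\ee_{M+\lambda M'}\,e^u=-\frac12\big(\ee^u_{M+\lambda M'}M'-\ee_{M+\lambda M'}M'\big)\le0 .
\]
Thus $\ee_Me^u$ is non-increasing in the form $M$, as in \cite{AHPS}.

For $0<\varepsilon<1$ and $\lambda>0$, consider on $\zz^d\times\zz^{d'}$ the two forms
\begin{align*}
M_1(q,q')&=A(q)-(1-\varepsilon)A'(Pq)+(1-\varepsilon)A'(q')+\lambda|q'-Pq|^2,\\
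M_2(q,q')&=\varepsilon A(q)+(1-\varepsilon)A'(q').
\end{align*}
By assumption $M_1\ge M_2$, and $M_2$ is positive definite. Hence
\[
\ee_{M_1}e^{u(q')}\le\ee_{M_2}e^{u(q')}=\ee_{(1-\varepsilon)A'}\,e^{u(q')}.
\]
Since $M_1(q,Pq)=A(q)$, dominated convergence shows that the left hand side tends to $\ee_Ae^{u(Pq)}$ as $\lambda\to\infty$. Letting $\varepsilon\to0$ proves the lemma.
\end{proof}

\end{document}
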